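\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[The Knott--Smith iteration]{Convergence of the Knott--Smith Iteration and Related Fixed Point Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Wasserstein barycenter of Gaussian measures has as its covariance
the positive definite fixed point of
$X\mapsto\sum_j w_j(X^{1/2}A_jX^{1/2})^{1/2}.$ Knott and Smith proposed
in 1994 to find it by iterating this map. We prove that their iteration
converges from every positive definite initial matrix, at a linear rate
independent of the dimension, and we find its exact worst case
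asymptotic rate. We also prove convergence of the corresponding
iterations for sandwiched entropies and for the Sinkhorn divergence. The
main tool is a two-point version of an integral formula for the Hessian
of the fidelity.
\end{abstract}

\maketitle

\section{Introduction}

We write $\HH$ for the space of $n\times n$ Hermitian matrices, with
inner product $\langle X,Y\rangle=\tr XY$ and norm $\|\cdot\|_2,$ and
$\PP$ for the cone of its positive definite elements. The
\emph{Bures--Wasserstein distance} between positive semidefinite
matrices is
$$d(A,B)=\left[\tr(A+B)-2\tr\left(A^{1/2}BA^{1/2}\right)^{1/2}\right]^{1/2}.$$
For real matrices this is the Wasserstein distance between the centred
Gaussian measures with covariances $A$ and $B.$ The last trace is known
in quantum information as the \emph{fidelity}. See \cite{bjl2}.

Let $w_1,\dots,w_m$ be positive weights with sum $1,$ and let
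$A_1,\dots,A_m$ be positive semidefinite. Except in the Appendix,
\emph{we assume that at least one $A_j$ is positive definite}. The
smallest and the largest eigenvalues of $A_j$ are denoted by $a_j$ and
$b_j.$ The function
$$\varphi(X)=\sum_{j=1}^m w_j\,d^2(X,A_j)$$
has a unique minimiser $\Omega,$ called the \emph{Wasserstein
barycenter}. It is the only fixed point in $\PP$ of the map
\begin{equation}\label{E:F}
F(X)=\sum_{j=1}^m w_j\left(X^{1/2}A_jX^{1/2}\right)^{1/2}.
\end{equation}
See \cite{ac,abcm,bjl2}. No formula for $\Omega$ is known in general,
and the obvious way to look for it is to choose $X_0\in\PP$ and put
\begin{equation}\label{E:KS}
X_{k+1}=F(X_k),\qquad k=0,1,2,\dots.
\end{equation}
We call this the \emph{Knott--Smith iteration}. It goes back to the work
of Knott and Smith \cite{ks} on the optimal coupling of three Gaussian
vectors, and was taken up by R\"uschendorf and Uckelmann \cite{ru}.
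Whether it converges has remained an open question. The map $F$ need not
preserve the order on $\PP,$ and the existence of its fixed point is
proved in \cite{ac} by Brouwer's theorem. Peyr\'e and Cuturi
\cite[Remark 9.5]{pc} record that the iteration converges in practice
although $F$ is not a strict contraction.

The closest result that we know concerns commuting iterates. For
$M\in\PP,$ Denisov et al \cite{dmr} studied the map that sends a
positive diagonal matrix $D$ to the diagonal part of
$(D^{1/2}MD^{1/2})^{1/2}.$ They proved local convergence of its
iterates, and Rush \cite{rush} recently proved global convergence. This
is the case of \eqref{E:KS} in which $X_0$ is diagonal and the $A_j$ are
the conjugates of $M$ by the diagonal sign matrices, with equal weights.

For general data the convergence theorems in the literature are about
other algorithms. \'Alvarez-Esteban et al \cite{abcm} replaced $F(X)$ by
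$X^{-1/2}F(X)^2X^{-1/2},$ which is a Riemannian gradient step for the
metric $d,$ and proved convergence of the resulting iteration. Rates and
extensions are in \cite{cmrs,brt,sra}. If $\alpha I\le A_j\le\beta I$
and $\kappa=\beta/\alpha,$ then the error is halved in
$O(\kappa^{5/2})$ steps of a damped version of that iteration
\cite{acgs}, and in $O(\kappa^{3/2})$ steps of a projected version
\cite{af}. Earlier, Bhatia, Jain and Lim \cite{bjl1} had obtained
$O(\kappa^2)$ for Euclidean gradient projection. Their idea was to write
the Hessian of the fidelity as an integral of congruences by resolvents
and to estimate it by order relations. We use this idea to answer the
question about \eqref{E:KS}.

\begin{thm}\label{T:main}
For every $X_0\in\PP$ the sequence \eqref{E:KS} converges to $\Omega.$
More precisely, let $\alpha,\beta$ be positive numbers such that
\begin{equation}\label{E:ab}
\alpha I\le X_0\le\beta I,\qquad
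\sqrt\alpha\le\sum_{j=1}^m w_j\sqrt{a_j},\qquad
\sum_{j=1}^m w_j\sqrt{b_j}\le\sqrt\beta,
\end{equation}
and let $\kappa=\beta/\alpha.$ Then for all $k$ we have
$\alpha I\le X_k\le\beta I,$
\begin{equation}\label{E:rate}
\varphi(X_{k+1})-\varphi(\Omega)\le
\left(1-\frac1{5\kappa}\right)\left(\varphi(X_k)-\varphi(\Omega)\right),
\end{equation}
and
\begin{equation}\label{E:dist}
\|X_k-\Omega\|_2^2\le4\beta\sqrt\kappa
\left(1-\frac1{5\kappa}\right)^k\left(\varphi(X_0)-\varphi(\Omega)\right).
\end{equation}
\end{thm}

Such $\alpha$ and $\beta$ always exist. In particular \eqref{E:ab} holds
when $X_0$ and all the $A_j$ lie between $\alpha I$ and $\beta I.$ Thus
$O(\kappa)$ steps halve the error, without damping or projection. The
order $1/\kappa$ in \eqref{E:rate} is the best possible for a single
step. In the long run the iteration is faster, and we can find its worst
rate exactly.

\begin{thm}\label{T:sharp}
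Suppose $0<\alpha I\le A_j\le\beta I$ for all $j,$ and let
$\kappa=\beta/\alpha.$ Then for every $X_0\in\PP$
\begin{equation}\label{E:sharp}
\limsup_{k\to\infty}\|X_k-\Omega\|_2^{1/k}\le1-\frac{\sqrt\kappa}{1+\kappa}.
\end{equation}
For every $\kappa>1$ there are $2\times2$ matrices for which this is an
equality.
\end{thm}

The square root in \eqref{E:F} can be replaced by other operator
monotone functions. Let $\mu$ be a nonzero positive measure on
$(0,\infty)$ with $\int\log(1+1/\lambda)\,d\mu(\lambda)<\infty,$ and put
\begin{equation}\label{E:u}
u(x)=\int_0^\infty\frac{x}{\lambda+x}\,d\mu(\lambda),\qquad
F_u(X)=\sum_{j=1}^m w_j\,u\left(X^{1/2}A_jX^{1/2}\right).
\end{equation}
The quotient $u(x)/x$ decreases from $u'(0)\in(0,\infty]$ to $0.$

\begin{thm}\label{T:gen}
Suppose $u'(0)\sum_jw_ja_j>1.$ Then $F_u$ has exactly one fixed point in
$\PP.$ The iterates of every $X_0\in\PP$ converge to it at a linear rate
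that depends only on $u,$ the weights, and the extreme eigenvalues of
$X_0,A_1,\dots,A_m.$
\end{thm}

The choice $u(x)=x^t$ gives the barycenter for the sandwiched
quasi-relative entropy. This was introduced in \cite{bjl1} as the
minimiser of
$$\varphi_t(X)=\sum_{j=1}^m w_j\tr\left[(1-t)A_j+tX-
\left(A_j^{\frac{1-t}{2t}}XA_j^{\frac{1-t}{2t}}\right)^t\right].$$

\begin{cor}\label{C:sand}
Let $0<t<1.$ For every $X_0\in\PP$ the iteration
$$X_{k+1}=\sum_{j=1}^m w_j\left(X_k^{1/2}A_j^{\frac{1-t}{t}}X_k^{1/2}\right)^t$$
converges to the minimiser of $\varphi_t.$ If $X_0$ and all the $A_j$
lie between $\alpha I>0$ and $\beta I,$ then each step multiplies
$\varphi_t-\min\varphi_t$ by at most
$1-\frac{1-t}{2}(\alpha/\beta)^{2-t}.$
\end{cor}

Another choice is $u_c(x)=\sqrt{c^2+x}-c$ with $c>0.$ When the transport
cost is regularised by $4c$ times a relative entropy, the equation for
the covariance of the barycenter becomes $X=F_{u_c}(X).$ For the
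debiased cost, called the \emph{Sinkhorn divergence}, it becomes
$X=\Phi(X),$ where
\begin{equation}\label{E:Phi}
\Phi(X)=\Bigg[\Bigg(\sum_{j=1}^m w_j
\left(c^2I+X^{1/2}A_jX^{1/2}\right)^{1/2}\Bigg)^2-c^2I\Bigg]^{1/2}.
\end{equation}
See \cite{jmpc,mgm}. Mallasto, Gerolin and Minh \cite{mgm} solved both
equations numerically by iteration and left convergence open.

\begin{thm}\label{T:sink}
For every $c>0$ the map $\Phi$ has exactly one fixed point in $\PP,$ and
the iterates of every $X_0\in\PP$ converge to it linearly. The same is
true of $F_{u_c}$ if $\sum_jw_ja_j>2c.$
\end{thm}

Section 2 contains a descent inequality for $F_u,$ Theorem \ref{T:prox},
which is the main new ingredient. Theorems \ref{T:main} and \ref{T:gen}
and Corollary \ref{C:sand} are deduced from it in Section 3. Theorems
\ref{T:sharp} and \ref{T:sink} are proved in Sections 4 and 5. In the
Appendix we show that the order $1/\kappa$ is optimal, that \eqref{E:KS}
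can fail if all the $A_j$ are singular, and that the last condition in
Theorem \ref{T:sink} cannot be replaced by the existence of a fixed
point in $\PP.$

\section{Derivatives and a descent inequality}

Let $\mu$ and $u$ be as in \eqref{E:u}. Put
$f(x)=\int\log(1+x/\lambda)\,d\mu(\lambda),$ so that $xf'(x)=u(x),$ and
define
$$g(X)=\sum_{j=1}^m w_j\tr f\left(A_j^{1/2}XA_j^{1/2}\right),\qquad
\psi(X)=\tr X-g(X).$$
For $0<t<1$ the measure
$d\mu(\lambda)=\pi^{-1}\sin(t\pi)\lambda^{t-1}d\lambda$ gives $u(x)=x^t$
and $f(x)=x^t/t.$ When $t=1/2$ we have $F_u=F,$ and $\psi$ differs from
$\varphi$ by a constant. In this case, taking divided differences of
$u(x)/x,$ we get
\begin{equation}\label{E:dd}
\int_0^\infty\frac{d\mu(\lambda)}{(\lambda+x)(\lambda+y)}
=\frac1{\sqrt{xy}\,(\sqrt x+\sqrt y)},\qquad x,y>0.
\end{equation}

We abbreviate $\sum_jw_j\int_0^\infty(\cdots)\,d\mu(\lambda)$ to
$\int(\cdots)\,d\nu.$ Suppressing the dependence on $j$ and $\lambda,$
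we write for $X\in\PP$
$$L(X)=\lambda I+A_j^{1/2}XA_j^{1/2},\qquad
C(X)=A_j^{1/2}L(X)^{-1}A_j^{1/2}.$$
Then
\begin{equation}\label{E:logdet}
g(X)=\int\log\det\left(\lambda^{-1}L(X)\right)d\nu.
\end{equation}
The identity $N(\lambda I+N^*N)^{-1}N^*=NN^*(\lambda I+NN^*)^{-1},$ with
$N=X^{1/2}A_j^{1/2},$ gives
\begin{equation}\label{E:XCX}
X^{1/2}C(X)X^{1/2}=X^{1/2}A_jX^{1/2}\left(\lambda I+X^{1/2}A_jX^{1/2}\right)^{-1}.
\end{equation}
So $0\le C(X)\le X^{-1},$ and clearly $C(X)\le\lambda^{-1}A_j.$ Since
$\min(1,1/\lambda)$ is $\mu$-integrable, we may differentiate
\eqref{E:logdet} twice under the integral sign. This gives
\begin{equation}\label{E:hess}
\nabla g(X)=\int C(X)\,d\nu,\qquad
\nabla^2\psi(X)(H)=\int C(X)HC(X)\,d\nu.
\end{equation}
From \eqref{E:XCX} we see that
\begin{equation}\label{E:mult}
F_u(X)=X^{1/2}\,\nabla g(X)\,X^{1/2}=X-X^{1/2}\,\nabla\psi(X)\,X^{1/2}.
\end{equation}
Hence the fixed points of $F_u$ in $\PP$ are the critical points of
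$\psi.$ Note that $F_u$ maps $\PP$ into itself, because some $A_j$ is
positive definite.

For $u(x)=x^t$ the Hessian formula in \eqref{E:hess} is the one in
\cite[Section 3]{bjl1}. The next lemma follows the strong convexity
argument given there, with a matrix $D$ in place of a scalar bound.

\begin{lem}\label{L:lower}
Let $0<X\le D,$ and let $H\in\HH$ have entries $h_{pq}$ in an
orthonormal basis in which $D=\diag(y_1,\dots,y_n).$ Then
$$\langle\nabla^2\psi(X)(H),H\rangle\ge\sum_{p,q}|h_{pq}|^2
\int\frac{a_j^2}{(\lambda+a_jy_p)(\lambda+a_jy_q)}\,d\nu.$$
In particular, if $0<X\le\beta I,$ then
\begin{equation}\label{E:sigma}
\nabla^2\psi(X)\ge\sigma:=\int\frac{a_j^2}{(\lambda+a_j\beta)^2}\,d\nu>0.
\end{equation}
\end{lem}

\begin{proof}
Let $C=C(X)$ and $C'=a_j(\lambda I+a_jD)^{-1}.$ If $a_j>0,$ then
$C=(\lambda A_j^{-1}+X)^{-1}\ge C'.$ If $a_j=0,$ then $C\ge0=C'.$ In
both cases
$$\tr CHCH\ge\tr CHC'H\ge\tr C'HC'H.$$
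Now integrate.
\end{proof}

Thus $\psi$ is strictly convex on $\PP.$ By \eqref{E:mult}, the passage
from $X$ to $F_u(X)$ is a gradient step of unit length for the inner
product
$$\langle H,H'\rangle_X=\tr X^{-1/2}HX^{-1/2}H',$$
whose norm we denote by $\|\cdot\|_X.$ The Hessian at $X$ alone does not
control so long a step. We therefore attach an operator of the same form
to a pair of points.

Recall that the geometric mean
$P\#Q=P^{1/2}(P^{-1/2}QP^{-1/2})^{1/2}P^{1/2}$ is symmetric in $P,Q$ and
satisfies $(P\#Q)P^{-1}(P\#Q)=Q.$ See \cite[Chapter 4]{rb}. For
$X,Y\in\PP$ let
$$G=\left(L(X)\#L(Y)\right)^{-1},\qquad K=A_j^{1/2}GA_j^{1/2}.$$
Then
\begin{equation}\label{E:ric}
GL(Y)G=L(X)^{-1},\qquad GL(X)G=L(Y)^{-1},
\end{equation}
and so
\begin{equation}\label{E:KYK}
KYK=A_j^{1/2}G\left(L(Y)-\lambda I\right)GA_j^{1/2}\le C(X).
\end{equation}
It follows that $K^2\le\|Y^{-1}\|\,C(X),$ and we can define the
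\emph{two-point Hessian}
$$\mathcal H_{X,Y}(H)=\int KHK\,d\nu,\qquad H\in\HH.$$
This is a self-adjoint operator on $\HH$ that preserves order. We have
$\mathcal H_{X,X}=\nabla^2\psi(X),$ and \eqref{E:ric} shows that
$\mathcal H_{X,Y}(Y-X)=\nabla\psi(Y)-\nabla\psi(X).$

\begin{lem}\label{L:upper}
Let $X\in\PP$ and $Y=F_u(X).$ Then for all $H\in\HH$
$$\langle\mathcal H_{X,Y}(H),H\rangle\le\|H\|_X^2.$$
\end{lem}

\begin{proof}
Let $\Lambda(H)=X^{1/2}\mathcal H_{X,Y}(H)X^{1/2}.$ Since
$\langle\Lambda(H),H'\rangle_X=\langle\mathcal H_{X,Y}(H),H'\rangle,$
the operator $\Lambda$ is self-adjoint for $\langle\cdot,\cdot\rangle_X,$
and it suffices to show that its eigenvalues are at most $1.$ It
preserves order, and by \eqref{E:KYK}, \eqref{E:hess} and \eqref{E:mult}
$$\Lambda(Y)\le X^{1/2}\,\nabla g(X)\,X^{1/2}=Y.$$
Suppose $\Lambda(H)=\theta H$ with $H\ne0,$ and let $\gamma>0$ be the
least number for which $-\gamma Y\le H\le\gamma Y.$ Applying $\Lambda$
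we get $-\gamma Y\le\theta H\le\gamma Y.$ Hence $|\theta|\le1.$
\end{proof}

The last step is the familiar Perron--Frobenius bound for a positive
map. A similar use of it, in connection with the quantum
$\chi^2$-divergence, is made in \cite{tk}.

\begin{thm}\label{T:prox}
For all $X,W\in\PP$
\begin{equation}\label{E:prox}
\psi(X)+\psi(F_u(X))\le2\psi(W)+\|W-X\|_X^2.
\end{equation}
In particular, $\psi(F_u(X))\le\psi(X).$
\end{thm}

\begin{proof}
Let $Y=F_u(X),$ and let $G,K$ be as above. By \eqref{E:ric},
$(\det G)^{-2}=\det L(X)\det L(Y).$ The inequality
$\log\det N\le\tr N-n,$ applied to $N=(G^{1/2}L(W)G^{1/2})^2,$ gives
$$2\log\det L(W)-\log\det L(X)-\log\det L(Y)\le\tr\,(GL(W))^2-n.$$
Write $L(W)=L(Y)+E,$ where $E=A_j^{1/2}(W-Y)A_j^{1/2}.$ By
\eqref{E:ric} the right hand side is equal to
\begin{align*}
&\tr L(X)^{-1}L(Y)-n+2\tr L(X)^{-1}E+\tr\,(GE)^2\\
&\qquad=\langle C(X),Y-X\rangle+2\langle C(X),W-Y\rangle
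+\tr\,(K(W-Y))^2.
\end{align*}
Integrating, and using \eqref{E:logdet} and Lemma \ref{L:upper}, we
obtain
$$2g(W)-g(X)-g(Y)\le\langle\nabla g(X),2W-X-Y\rangle+\|W-Y\|_X^2.$$
Subtract $\tr(2W-X-Y)$ from both sides. Since
$\nabla g(X)-I=X^{-1/2}(Y-X)X^{-1/2},$ the result is
$$\psi(X)+\psi(Y)-2\psi(W)\le\langle Y-X,2W-X-Y\rangle_X+\|W-Y\|_X^2.$$
The inner product on the right equals $\|W-X\|_X^2-\|W-Y\|_X^2.$ This
proves \eqref{E:prox}. For the last assertion take $W=X.$
\end{proof}

\section{Strong convexity and linear convergence}

We apply Theorem \ref{T:prox} with $W$ on the segment joining $X$ to the
minimiser. We write $[\alpha I,\beta I]$ for the set of all $X$ with
$\alpha I\le X\le\beta I.$

\begin{proof}[Proof of Theorem \ref{T:gen}]
By the hypothesis, and because $u(x)/x\to0$ as $x\to\infty,$ all small
$\alpha>0$ and all large $\beta$ satisfy
\begin{equation}\label{E:abu}
\alpha I\le X_0\le\beta I,\qquad
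\sum_jw_ju(a_j\alpha)\ge\alpha,\qquad
\sum_jw_ju(b_j\beta)\le\beta.
\end{equation}
Fix any pair $\alpha,\beta$ with these properties. If
$X\in[\alpha I,\beta I],$ then
\begin{equation}\label{E:box}
a_j\alpha I\le X^{1/2}A_jX^{1/2}\le b_j\beta I.
\end{equation}
So $F_u$ maps $[\alpha I,\beta I]$ into itself. As in \cite{ac,bjl1},
Brouwer's theorem provides a fixed point $X_*$ in this set. Since $\psi$
is strictly convex, $X_*$ is its minimiser on $\PP$ and the only fixed
point of $F_u$ there.

Let $\delta(X)=\psi(X)-\psi(X_*).$ Take $X\in[\alpha I,\beta I]$ and put
$H=X_*-X.$ By \eqref{E:sigma},
\begin{equation}\label{E:growth}
\delta(X)\ge\frac\sigma2\|H\|_2^2\ge\frac{\sigma\alpha}2\|H\|_X^2.
\end{equation}
The function $\omega(r)=\delta(X+rH)$ is convex on $[0,1],$ and
$\omega(1)=\omega'(1)=0.$ For $0\le s\le1,$ Theorem \ref{T:prox} and
convexity give
\begin{equation}\label{E:seg}
\delta(F_u(X))\le2\omega(s)-\omega(0)+s^2\|H\|_X^2,\qquad
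\omega(s)\le(1-s)\omega(0).
\end{equation}
We may choose $s=\sigma\alpha/2,$ because
$$\sigma\alpha\le\sigma\beta\le\int\frac{a_j}{\lambda+a_j\beta}\,d\nu
=\frac1\beta\sum_jw_ju(a_j\beta)\le1.$$
Then $s^2\|H\|_X^2\le s\,\omega(0)$ by \eqref{E:growth}, and
\eqref{E:seg} yields
\begin{equation}\label{E:genrate}
\delta(F_u(X))\le\left(1-\frac{\sigma\alpha}2\right)\delta(X).
\end{equation}
Together with \eqref{E:growth} this proves the theorem.
\end{proof}

To obtain Corollary \ref{C:sand}, take $u(x)=x^t$ and replace $A_j$ by
$A_j^{(1-t)/t}.$ Then $u'(0)=\infty,$ and $t\psi$ differs from
$\varphi_t$ by a constant. If $X_0$ and the original $A_j$ lie in
$[\alpha I,\beta I],$ then \eqref{E:abu} holds. Since
$\int(\lambda+x)^{-2}d\mu(\lambda)=(1-t)x^{t-2},$ we also have
$\sigma\ge(1-t)\alpha^{1-t}\beta^{t-2}.$ Now use \eqref{E:genrate}.

For $t=1/2$ this gives the factor $1-\frac14\kappa^{-3/2}.$ To get the
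right order in $\kappa$ we use Lemma \ref{L:lower} with a matrix $D$
that varies along the segment.

\begin{proof}[Proof of Theorem \ref{T:main}]
For $u(x)=\sqrt x$ the conditions \eqref{E:abu} and \eqref{E:ab} are the
same. So the preceding proof applies, with $X_*=\Omega$ and
$\delta=\varphi-\varphi(\Omega),$ and we keep its notation. Choose an
orthonormal basis in which $X=\diag(x_1,\dots,x_n),$ and let
$\xi_p(r)=(x_p+r\beta)^{1/2}.$ Since $X+rH\le X+r\beta I,$ Lemma
\ref{L:lower}, \eqref{E:dd} and \eqref{E:ab} show that
$$\omega''(r)\ge\sqrt\alpha\sum_{p,q}
\frac{|h_{pq}|^2}{\xi_p\xi_q(\xi_p+\xi_q)}
=-\frac{2\sqrt\alpha}{\beta}\sum_{p,q}|h_{pq}|^2\,
\frac{d}{dr}\,\frac1{\xi_p+\xi_q}.$$
Let $s=1/(5\kappa).$ As $\alpha\le x_p\le\beta,$ we have
$\xi_p(s)^2\le6x_p/5$ and $\xi_p(1)^2\ge2x_p.$ We integrate from $s$ to
$1$ and use $\sqrt{5/6}-\sqrt{1/2}>1/5.$ This gives
$$-\omega'(s)\ge\frac{\sqrt\alpha}{5\beta}\sum_{p,q}
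\frac{2|h_{pq}|^2}{\sqrt{x_p}+\sqrt{x_q}}
\ge\frac{\alpha}{5\beta}\sum_{p,q}\frac{|h_{pq}|^2}{\sqrt{x_px_q}}
=s\|H\|_X^2.$$
The second inequality holds because the harmonic mean of $\sqrt{x_p}$
and $\sqrt{x_q}$ is at least $\sqrt\alpha.$ By convexity,
$$\omega(0)-\omega(s)\ge-s\,\omega'(s)\ge s^2\|H\|_X^2.$$
Hence \eqref{E:seg} gives $\delta(F(X))\le\omega(s)\le(1-s)\delta(X),$
which is \eqref{E:rate}. Finally
$\sigma\ge\frac12\alpha^{1/2}\beta^{-3/2}$ by \eqref{E:dd} and
\eqref{E:ab}, and so \eqref{E:dist} follows from \eqref{E:growth}.
\end{proof}

A badly conditioned $X_0$ affects the rate only for a few steps. Suppose
$\alpha,\beta$ satisfy just the last two conditions in \eqref{E:ab}, and
$\gamma^{-1}\alpha I\le X_0\le\gamma\beta I$ with $\gamma>2.$ By
\eqref{E:box}, the same bounds hold for $X_k$ with $\gamma^{2^{-k}}$ in
place of $\gamma.$ So Theorem \ref{T:main} applies with $\alpha/2$ and
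$2\beta$ as soon as $k\ge\log_2\log_2\gamma.$

\section{The asymptotic rate}

In this section we prove Theorem \ref{T:sharp}. Let $u(x)=\sqrt x,$ and
put
$$a=\sqrt\alpha,\qquad b=\sqrt\beta,\qquad S=\Omega^{1/2},\qquad
\rho=1-\frac{ab}{a^2+b^2}.$$
Then $\rho$ is the right hand side of \eqref{E:sharp}. Theorem
\ref{T:main}, with the initial matrix $\alpha I,$ shows that
$aI\le S\le bI.$ Since $\nabla\psi(\Omega)=0,$ differentiation of
\eqref{E:mult} gives
\begin{equation}\label{E:DF}
DF(\Omega)(H)=H-S\,\nabla^2\psi(\Omega)(H)\,S.
\end{equation}
This operator is self-adjoint for $\langle\cdot,\cdot\rangle_\Omega.$
Its quadratic form is
$\|H\|_\Omega^2-\langle\nabla^2\psi(\Omega)(H),H\rangle,$ which is
nonnegative by Lemma \ref{L:upper} with $X=Y=\Omega.$ We will show that
\begin{equation}\label{E:local}
\langle\nabla^2\psi(\Omega)(H),H\rangle\ge\frac{ab}{a^2+b^2}\,\|H\|_\Omega^2.
\end{equation}
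Granting this, $DF(\Omega)$ has norm at most $\rho.$ As $X_k\to\Omega$
by Theorem \ref{T:main}, we then have
$\|X_{k+1}-\Omega\|_\Omega\le(\rho+o(1))\|X_k-\Omega\|_\Omega,$ and
\eqref{E:sharp} follows.

Write $H=SVS$ and $M_j=(SA_jS)^{1/2}.$ For $B\in\PP$ let
$\mathcal L_B(V)=BV+VB.$ This is a positive definite operator on $\HH,$
and it depends linearly and monotonically on $B.$ By \eqref{E:XCX},
$SC(\Omega)S=M_j^2(\lambda I+M_j^2)^{-1}.$ By \eqref{E:dd},
$$\int_0^\infty\frac{x^2}{\lambda+x^2}\,\frac{y^2}{\lambda+y^2}\,d\mu(\lambda)
=\frac1{x^{-1}+y^{-1}}.$$
Evaluating the $j$th term of \eqref{E:hess} in a basis of eigenvectors
of $M_j,$ we find
\begin{equation}\label{E:lyap}
\langle\nabla^2\psi(\Omega)(H),H\rangle
=\sum_jw_j\left\langle\mathcal L_{M_j^{-1}}^{-1}(V),V\right\rangle.
\end{equation}

The square root is operator monotone, and so $aS\le M_j\le bS.$ Thus
$N_j=S^{-1/2}M_jS^{-1/2}$ lies between $aI$ and $bI.$ As in the proof of
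the Kantorovich inequality, this implies
$N_j^{-1}\le((a+b)I-N_j)/(ab).$ The equation $F(\Omega)=\Omega$ says
that $\sum_jw_jN_j=S.$ Hence
$$\sum_jw_jM_j^{-1}\le B:=\frac{(a+b)S^{-1}-I}{ab}.$$
Inversion is convex and order reversing on positive definite operators.
So the sum in \eqref{E:lyap} is at least
$\langle\mathcal L_B^{-1}(V),V\rangle.$ In an orthonormal basis in which
$S=\diag(s_1,\dots,s_n),$
$$\langle\mathcal L_B^{-1}(V),V\rangle=\sum_{p,q}
\frac{ab}{(a+b)(s_p+s_q)-2s_ps_q}\;s_ps_q|v_{pq}|^2.$$
The denominator is affine in each of $s_p$ and $s_q,$ and its values at
the corners of $[a,b]^2$ are $2ab$ and $a^2+b^2.$ So it is positive and
at most $a^2+b^2.$ Since $\sum s_ps_q|v_{pq}|^2=\|H\|_\Omega^2,$ we have
proved \eqref{E:local}.

For the case of equality let every $A_j$ be $\diag(\alpha,\beta).$ Then
$\Omega$ is this same matrix, and $C(\Omega)$ is diagonal. Let $J$ have
diagonal entries $0$ and off-diagonal entries $1.$ From \eqref{E:hess},
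\eqref{E:dd} and \eqref{E:DF} we get
$\nabla^2\psi(\Omega)(J)=J/(\alpha+\beta)$ and $DF(\Omega)(J)=\rho J.$
The map $F$ is smooth and takes diagonal matrices to diagonal matrices.
So, if $X$ is real with off-diagonal entry $z,$ the off-diagonal entry
of $F(X)$ is $(\rho+o(1))z$ as $X\to\Omega.$ Choose a real $X_0$ that is
close to $\Omega$ and not diagonal. By \eqref{E:dist}, applied with
$\alpha/2$ and $2\beta,$ all the $X_k$ are close to $\Omega.$ Their
off-diagonal entries $z_k$ are therefore nonzero, and
$z_{k+1}/z_k\to\rho.$ Thus \eqref{E:sharp} is an equality. \qed

\section{The entropic and Sinkhorn iterations}

Here we prove Theorem \ref{T:sink}. The function $u=u_c$ has the form
\eqref{E:u}, with
$d\mu(\lambda)=(\pi\lambda)^{-1}\sqrt{\lambda-c^2}\,d\lambda$ on
$(c^2,\infty).$ Indeed, the substitution $\lambda=c^2+s^2$ gives
$$\int\frac{d\mu(\lambda)}{\lambda+x}
=\frac2\pi\int_0^\infty\frac{s^2\,ds}{(s^2+c^2)(s^2+c^2+x)}
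=\frac1{c+\sqrt{c^2+x}}=\frac{u_c(x)}x.$$
Since $u_c'(0)=1/(2c),$ the assertion about $F_{u_c}$ is a case of
Theorem \ref{T:gen}.

To treat $\Phi$ let $v(x)=u(x^2)$ and $h(x)=\frac12f(x^2).$ Then $v$ is
an increasing bijection of $(0,\infty)$ with $0<v'<1,$ and \eqref{E:Phi}
says that
$$v(\Phi(X))=F_u(X).$$
The even function $h$ is convex on $\mathbb R,$ because
$h'(x)=v(x)/x=x/(c+\sqrt{c^2+x^2})$ is increasing. Hence $\tr h$ is
convex on Hermitian matrices. See \cite{c}. Put
$$\chi(X)=\tr h(X)-g(X).$$
Then $\nabla^2\chi\ge\nabla^2\psi,$ and by \eqref{E:mult}
\begin{equation}\label{E:gradchi}
\nabla\chi(X)=X^{-1/2}\left(v(X)-v(\Phi(X))\right)X^{-1/2}.
\end{equation}

As $\alpha\to0,$ the sum $\sum_jw_ju(a_j\alpha)$ is of exact order
$\alpha,$ while $v(\alpha)=O(\alpha^2).$ So we can choose $\alpha>0$ and
$\beta\ge\max_jb_j$ with $\alpha I\le X_0\le\beta I$ and
$\sum_jw_ju(a_j\alpha)\ge v(\alpha).$ For $X\in[\alpha I,\beta I]$ the
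bounds \eqref{E:box} give $v(\alpha)I\le F_u(X)\le v(\beta)I.$ Thus
$\Phi$ maps $[\alpha I,\beta I]$ into itself and has a fixed point $X_*$
there. By \eqref{E:gradchi} and strict convexity, $X_*$ minimises $\chi$
and is the only fixed point in $\PP.$

Let $X\in[\alpha I,\beta I]$ and $Y=\Phi(X).$ By \eqref{E:sigma}, $\chi$
is $\sigma$-strongly convex on this set. Therefore
\begin{equation}\label{E:PL}
\frac\sigma2\|X-X_*\|_2^2\le\chi(X)-\chi(X_*)
\le\frac{\|\nabla\chi(X)\|_2^2}{2\sigma}
\le\frac{\|v(X)-v(Y)\|_2^2}{2\sigma\alpha^2}.
\end{equation}

To bound $\chi(X)-\chi(Y)$ from below we use convexity in the square
root of $X.$ For the fidelity this is the convexity of the trace norm,
which underlies the descent arguments in \cite{brt,rush}. For
$R\in\HH$ the matrix
$$\widehat R_j=\begin{pmatrix}0&A_j^{1/2}R\\RA_j^{1/2}&0\end{pmatrix}$$
has as its eigenvalues the singular values of $A_j^{1/2}R$ and their
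negatives. So $g(R^2)=\sum_jw_j\tr h(\widehat R_j)$ is a convex function
of $R.$ We compare its value at $Y^{1/2}$ with its tangent at $X^{1/2}.$
With $V=Y^{1/2}-X^{1/2}$ and $\nabla g(X)=X^{-1/2}v(Y)X^{-1/2},$ this
gives
\begin{align*}
g(Y)-g(X)&\ge\langle\nabla g(X),X^{1/2}V+VX^{1/2}\rangle\\
&=2\tr X^{-1/2}Y^{1/2}v(Y)-2\tr v(Y).
\end{align*}

We continue as in the proof of Klein's inequality. Let $x_p$ and $y_q$
be the eigenvalues of $X$ and $Y,$ with orthonormal eigenvectors $e_p$
and $e_q',$ and let $\pi_{pq}=|\langle e_p,e'_q\rangle|^2.$ Then
$$\chi(X)-\chi(Y)\ge\sum_{p,q}\pi_{pq}
\left[h(x_p)-h(y_q)+2v(y_q)\left(\sqrt{y_q/x_p}-1\right)\right].$$
We have $2(\sqrt z-1)\ge\log z$ for $z>0,$ and $1/s\ge v'(s)/\beta$ for
$0<s\le\beta.$ So for $x,y\in[\alpha,\beta],$ in either order,
\begin{align*}
h(x)-h(y)+2v(y)\left(\sqrt{y/x}-1\right)
&\ge\int_y^x\frac{v(s)-v(y)}{s}\,ds\\
&\ge\frac{(v(x)-v(y))^2}{2\beta}.
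\end{align*}
Hence $\chi(X)-\chi(Y)\ge\|v(X)-v(Y)\|_2^2/(2\beta).$ With \eqref{E:PL}
this gives
$$\chi(\Phi(X))-\chi(X_*)\le
\left(1-\frac{\sigma\alpha^2}\beta\right)\left(\chi(X)-\chi(X_*)\right).$$
The first inequality in \eqref{E:PL} now shows that the iterates
converge linearly to $X_*.$ Again the rate does not involve $n.$ \qed

\section{Appendix}

We give some $2\times2$ examples that mark the limits of our results.
The first shows that $1/(5\kappa)$ in \eqref{E:rate} cannot be replaced
by a quantity of larger order. Let $0<\varepsilon<1,$ $w_1=w_2=1/2,$ and
$$A_{1},A_2=\begin{pmatrix}1&\pm\sqrt{2-\varepsilon^2}\\
\pm\sqrt{2-\varepsilon^2}&2\end{pmatrix}.$$
The common eigenvalues $\alpha\le\beta$ of these matrices satisfy
$\alpha\beta=\varepsilon^2$ and $\alpha\le1<2\le\beta\le3.$ So
$4\le\kappa\varepsilon^2\le9,$ and $X_0=\diag(1,\varepsilon^2)$ lies in
$[\alpha I,\beta I].$ For $X=\diag(x,y)$ put
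$\tau=(x+2y+2\varepsilon\sqrt{xy})^{1/2}.$ The formula for the square
root of a $2\times2$ matrix gives
$$F(X)=\tau^{-1}\diag\left(x+\varepsilon\sqrt{xy},\,2y+\varepsilon\sqrt{xy}\right),
\qquad\psi(X)=x+y-2\tau.$$
Thus $X_1=(1+4\varepsilon^2)^{-1/2}\diag(1+\varepsilon^2,3\varepsilon^2),$
and both $\psi(X_0)$ and $\psi(X_1)$ are $-1+O(\varepsilon^2).$ On the
other hand $\psi(\Omega)\le\psi(\diag(0,2))=-2.$ So, as
$\varepsilon\to0,$
$$\frac{\varphi(X_1)-\varphi(\Omega)}{\varphi(X_0)-\varphi(\Omega)}
\ge1-O(1/\kappa).$$

Our hypotheses on the $a_j$ keep the iterates away from the boundary of
$\PP.$ Without them the iterates can be trapped there. Let
$P=\diag(1,0),$ and for $r>0$ let
$$U=\left\{X\ge0:\ \tfrac12\le\tr X\le2,\ \ \|X/\tr X-P\|_2\le r\right\}.$$

\begin{lem}\label{L:trap}
Let $T:U\to\PP$ be continuous, and suppose that for all $X\in U$
\begin{equation}\label{E:trap}
\frac12<\tr XT(X)<2,\qquad
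\det T(X)<\frac45\left(\frac{\tr XT(X)}{\tr X}\right)^2.
\end{equation}
If $X_0\in\PP$ is close enough to $P,$ then the sequence
$X_{k+1}=X_k^{1/2}T(X_k)X_k^{1/2}$ stays in $U,$ and $\det X_k\to0.$
\end{lem}

\begin{proof}
Let $X\in U\cap\PP,$ $T=T(X)$ and $X'=X^{1/2}TX^{1/2}.$ Put $Z=X/\tr X$
and $Z'=X'/\tr X'=Z^{1/2}TZ^{1/2}/\tr ZT.$ By \eqref{E:trap},
$\frac12<\tr X'<2$ and $\det Z'\le\frac45\det Z.$ Let $Q$ be the
projection onto an eigenvector for the larger eigenvalue of $Z.$ Both
$Z$ and $Z^{1/2}$ are $Q+O(\sqrt{\det Z}).$ So is $Z',$ because
$QTQ=(\tr QT)Q$ and $T,T^{-1}$ are bounded on $U.$ Hence
$\|Z'-Z\|_2\le\gamma\sqrt{\det Z}$ with $\gamma$ independent of $X.$

Let $Z_0=X_0/\tr X_0.$ For $X_0$ near $P$ we have $X_0\in U$ and
$\|Z_0-P\|_2+10\gamma\sqrt{\det Z_0}\le r.$ Since
$\sum_{k\ge0}(4/5)^{k/2}<10,$ the lemma follows by induction.
\end{proof}

\begin{prop}
Let $w_1=3/4,$ $w_2=1/4,$ and
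$$A_1=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
\begin{itemize}
\item[(i)] The map $F$ has a fixed point in $\PP,$ but for all
$X_0\in\PP$ near $P$ the values $\varphi(X_k)$ stay bounded away from
$\min\varphi.$
\item[(ii)] There are $c,\eta>0$ such that the map $F_{u_c}$ formed with
the positive definite matrices $A_j+\eta I$ has a fixed point in $\PP,$
but its iterates satisfy $\det X_k\to0$ for all $X_0\in\PP$ near $P.$
\end{itemize}
\end{prop}

\begin{proof}
(i) The $A_j$ have rank one. So $F(X)=X^{1/2}T(X)X^{1/2},$ where
$$T(X)=\sum_jw_j(\tr A_jX)^{-1/2}A_j.$$
For $X_*=\sum_jw_j^2A_j\in\PP$ we find $T(X_*)=I$ and $\psi(X_*)=-5/4.$
The matrix $T(P)$ has diagonal entries $1$ and determinant $3/4,$ and
$T(sX)=s^{-1/2}T(X).$ Hence \eqref{E:trap} holds on $U$ if $r$ is small.
For small $r$ we also have, for all $X\in U,$
$$\psi(X)=\tr X-2\sum_jw_j(\tr A_jX)^{1/2}
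\ge-\Bigg[\sum_jw_j\left(\frac{\tr A_jX}{\tr X}\right)^{1/2}\Bigg]^2
\ge-\frac98.$$
Now apply Lemma \ref{L:trap}.

(ii) Keep this $r.$ Let $B_j=A_j+\eta I$ and
$f_c'(x)=(c+\sqrt{c^2+x})^{-1}.$ By \eqref{E:mult},
$F_{u_c}(X)=X^{1/2}T_{c,\eta}(X)X^{1/2},$ where
$$T_{c,\eta}(X)=\sum_jw_jB_j^{1/2}f_c'\left(B_j^{1/2}XB_j^{1/2}\right)B_j^{1/2}.$$
As $\eta\to0$ this tends to $\sum_jw_jf_c'(\tr A_jX)A_j,$ which in turn
tends to $T(X)$ as $c\to0.$ Both limits are uniform on the compact set
$U.$ So we can choose $c<1/4$ and then $\eta$ such that $T_{c,\eta}$
satisfies \eqref{E:trap}, and Lemma \ref{L:trap} applies.

The $B_j$ are diagonal in a common orthonormal basis. On matrices
diagonal in this basis the equation $F_{u_c}(X)=X$ splits into two
scalar equations. Both eigenvalues of $\sum_jw_jB_j$ exceed $1/2>2c.$ So
each equation has a positive solution, by Theorem \ref{T:gen} with
$n=1.$
\end{proof}

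We do not know a necessary and sufficient condition on singular
$A_1,\dots,A_m$ under which \eqref{E:KS} converges to a barycenter from
every $X_0\in\PP.$

\begin{thebibliography}{99}

\bibitem{af} A. Afham, \emph{Projected Riemannian gradient descent for
the Bures--Wasserstein barycenter: dimension-independent linear
convergence at unit step size}, arXiv:2609.03762.

\bibitem{ac} M. Agueh and G. Carlier, \emph{Barycenters in the
Wasserstein space}, SIAM J. Math. Anal. 43 (2011), 904--924.

\bibitem{acgs} J. M. Altschuler, S. Chewi, P. Gerber and A. J. Stromme,
\emph{Averaging on the Bures--Wasserstein manifold: dimension-free
convergence of gradient descent}, NeurIPS 2021; corrected version,
arXiv:2106.08502.

\bibitem{abcm} P. C. \'Alvarez-Esteban, E. del Barrio, J. A.
Cuesta-Albertos and C. Matr\'an, \emph{A fixed-point approach to
barycenters in Wasserstein space}, J. Math. Anal. Appl. 441 (2016),
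744--762.

\bibitem{rb} R. Bhatia, \emph{Positive Definite Matrices}, Princeton
University Press, 2007.

\bibitem{bjl1} R. Bhatia, T. Jain and Y. Lim, \emph{Strong convexity of
sandwiched entropies and related optimization problems}, Rev. Math.
Phys. 30 (2018), 1850014.

\bibitem{bjl2} R. Bhatia, T. Jain and Y. Lim, \emph{On the
Bures--Wasserstein distance between positive definite matrices}, Expo.
Math. 37 (2019), 165--191.

\bibitem{brt} S. Brahmachari, R. Rubboli and M. Tomamichel, \emph{A
fixed-point algorithm for matrix projections with applications in
quantum information}, arXiv:2312.14615.

\bibitem{c} E. Carlen, \emph{Trace inequalities and quantum entropy: an
introductory course}, Contemp. Math. 529 (2010), 73--140.

\bibitem{cmrs} S. Chewi, T. Maunu, P. Rigollet and A. J. Stromme,
\emph{Gradient descent algorithms for Bures--Wasserstein barycenters},
COLT 2020.

\bibitem{dmr} S. Denisov, H. B. McMahan, K. Rush, A. Smith and A. G.
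Thakurta, \emph{Improved differential privacy for SGD via optimal
private linear operators on adaptive streams}, NeurIPS 2022.

\bibitem{jmpc} H. Janati, B. Muzellec, G. Peyr\'e and M. Cuturi,
\emph{Entropic optimal transport between unbalanced Gaussian measures
has a closed form}, NeurIPS 2020; arXiv:2006.02572.

\bibitem{ks} M. Knott and C. S. Smith, \emph{On a generalization of
cyclic monotonicity and distances among random vectors}, Linear Algebra
Appl. 199 (1994), 363--371.

\bibitem{mgm} A. Mallasto, A. Gerolin and H. Q. Minh,
\emph{Entropy-regularized $2$-Wasserstein distance between Gaussian
measures}, Inf. Geom. 5 (2022), 289--323; arXiv:2006.03416.

\bibitem{pc} G. Peyr\'e and M. Cuturi, \emph{Computational optimal
transport}, Found. Trends Mach. Learn. 11 (2019), 355--607;
arXiv:1803.00567.

\bibitem{ru} L. R\"uschendorf and L. Uckelmann, \emph{On the
$n$-coupling problem}, J. Multivariate Anal. 81 (2002), 242--258.

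\bibitem{rush} K. Rush, \emph{Global convergence of multiplicative
updates for the matrix mechanism: a collaborative proof with Gemini 3},
arXiv:2603.19465.

\bibitem{sra} S. Sra, \emph{The $p$-Bures--Wasserstein distance via
$3\times3$ block matrices (with application to $p$-Bures--Wasserstein
barycenters)}, arXiv:2610.15889.

\bibitem{tk} K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf and F.
Verstraete, \emph{The $\chi^2$-divergence and mixing times of quantum
Markov processes}, J. Math. Phys. 51 (2010), 122201.

\end{thebibliography}

\end{document}
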